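\documentclass[]{IEEEtran}

\usepackage{amsthm}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{times}
\usepackage{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ent}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title{A Short Proof for Nested Polar Wiretap Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof that nested polar codes achieve the whole
  capacity-equivocation region of the degraded symmetric wiretap
  channel under weak secrecy. One entropy inequality gives both
  reliability and secrecy, with no decoder for the wiretapper and no
  division into cases. We also prove the required rate of
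  polarization, by a telescoping sum and a short induction. Only
  Ar{\i}kan's elementary single-step inequalities are quoted.
\end{abstract}

\section{Introduction}
Ar{\i}kan's polar codes \cite{Ari09} have length $N=2^n$. They are
built from the invertible binary matrix $G$ obtained from
$\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]^{\otimes n}$
by putting the rows in bit-reversed order. Let $W$ be a binary input
discrete memoryless channel with symmetric capacity $I(W)$. Draw
$U=U_1^N$ uniformly from $\{0,1\}^N$, send $UG$ over $W$, and call the
output $\bY$. The $i^{\text{th}}$ polarized channel $W_N^{(i)}$ has
input $U_i$ and output $(\bY,U_1^{i-1})$. With logarithms to base $2$,
its conditional entropy is
\begin{align*}
  h_i=\ent(U_i|\bY,U_1^{i-1})=1-I(W_N^{(i)}).
\end{align*}
The entries of $UG$ are independent and uniform, so the chain rule gives
\begin{align}
\label{eq:total}
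  \sum_{i=1}^N h_i=\ent(U|\bY)=N(1-I(W)).
\end{align}
For every index set $\cJ$ it also gives
\begin{align}
\label{eq:chain}
  \ent(U_{\cJ}|\bY,U_{\cJ^c})\leq\sum_{i\in\cJ}h_i .
\end{align}
Indeed, if the left side is expanded in increasing order of the
indices, the term for $U_i$ is conditioned on at least
$(\bY,U_1^{i-1})$.

Write $G_{\cJ}$ for the rows of $G$ indexed by $\cJ$. For
$\cB\subset\cA\subset\{1,\dots,N\}$, the nested polar code
$P(N,\cA,\cB)$ of \cite{ARTKS10} is the row space of $G_{\cA}$,
divided into the cosets of the row space of $G_{\cB}$. Thus the bits
outside $\cA$ are frozen to zero, and the bits in $\cA\setminus\cB$
name a coset. We need the following form of polarization.

\begin{lem}
\label{lem:polar}
For every binary input discrete memoryless channel $W$,
\begin{align*}
  \liminf_{n\to\infty}\frac1N\bigl|\{i:h_i\leq N^{-3}\}\bigr|\geq I(W).
\end{align*}
\end{lem}

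In Section \ref{se:wiretap} we deduce the wiretap theorem from this
lemma and (\ref{eq:chain}). The lemma follows from the theorem of
Ar{\i}kan and Telatar \cite{ArT09}, but we do not rely on that
result. Section \ref{se:polar} proves it directly.

The wiretap theorem is due to Andersson, Rathi, Thobaben, Kliewer and
Skoglund \cite{ARTKS10}, and independently to Hof and Shamai
\cite{HoSh10}. The secrecy capacity point was also obtained in
\cite{MaVa11} and \cite{OzGa10}. The proof in \cite{ARTKS10} uses
\cite{ArT09}, a degradation lemma for polarized channels, a decoder for
the wiretapper and Fano's inequality, and it treats two ranges of rates
separately. We keep its code construction, with entropies in place of
Bhattacharyya parameters. (Its relay theorem is not considered here.)
Bounding the leakage by the chain rule is due to Mahdavifar and Vardy
\cite[Lemma 15]{MaVa11}, and equivalents of (\ref{eq:chain}) and
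(\ref{eq:eve}) appear in \cite{MaAb24}. Our proof uses
(\ref{eq:chain}) for both receivers and at all rates.

The main further saving is in Lemma \ref{lem:polar}. Tal's simplified
proof of fast polarization \cite{Tal17} uses almost sure convergence and
the strong law of large numbers. Quantitative proofs that avoid
martingale convergence are given in \cite{GuXi15} and \cite{Dum17}.
Our first step is a second moment argument of the kind used in
\cite{Ari09} and \cite{AlTe16}. Our second step runs the Bhattacharyya
recursion backwards, an idea found in \cite{HAU14}. What we add is the
bound (\ref{eq:affine}), which reduces this step to one induction and
which we have not seen elsewhere.

\section{Nested Polar Wiretap Codes}
\label{se:wiretap}
In Wyner's model \cite{Wyn75}, Alice encodes a uniformly distributed
message $S\in\mathcal S$ into $N$ bits. Bob receives $Y^N$ through the
main channel $W$, and Eve receives $Z^N$ through the wiretapper's
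channel $\tilde W$. Both channels are discrete, memoryless and
symmetric. For $W$, symmetry means that $W(y|1)=W(\pi(y)|0)$ for some
involution $\pi$ of the output alphabet, and likewise for $\tilde W$.
The capacities are therefore $C_M=I(W)$ and $C_W=I(\tilde W)$. We assume
that $\tilde W$ is stochastically degraded, that is, equal to $W$
followed by some channel $P_{Z|Y}$.

A pair $(R,R_e)$ is achievable if, for each $\epsilon>0$ and large $N$,
some code and decoder $\phi$ satisfy
\begin{gather}
  \frac1N\log|\mathcal S|>R-\epsilon,\qquad
  P(\phi(Y^N)\neq S)<\epsilon, \label{eq:rate}\\
  \frac1N\ent(S|Z^N)>R_e-\epsilon. \label{eq:security}
\end{gather}
By \cite{CsK78}, no pair is achievable outside the region
\begin{align}
\label{eq:region}
  R_e\leq R\leq C_M,\qquad 0\leq R_e\leq C_M-C_W .
\end{align}
With the code $P(N,\cA,\cB)$, the message is a vector of
$|\cA\setminus\cB|$ bits. Alice sends
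$SG_{\cA\setminus\cB}\oplus TG_{\cB}$, where $T$ is uniform and
independent of $S$.

\begin{thm}
\label{thm:main}
For every $(R,R_e)$ in the region (\ref{eq:region}) there are nested
polar codes of lengths $N=2^n$ whose rates tend to $R$, whose error
probability for Bob is at most $N^{-2}$, and for which
\begin{align*}
  \liminf_{n\to\infty}\frac1N\ent(S|Z^N)\geq\min\{R,C_M-C_W\}\geq R_e .
\end{align*}
In particular, for each $\epsilon>0$ they satisfy (\ref{eq:rate}) and
(\ref{eq:security}) for all large $n$.
\end{thm}

\begin{IEEEproof}
Let $U$, $\bY$ and $h_i$ be as in the introduction. Pass $\bY$ through
$P_{Z|Y}$ to get $\bZ$, and put $\tilde h_i=\ent(U_i|\bZ,U_1^{i-1})$.
These are the entropies for $\tilde W$, and $h_i\leq\tilde h_i$ by data
processing. Hence
\begin{align*}
  \tilde\cA=\{i:\tilde h_i\leq N^{-3}\}\ \subset\ \cA=\{i:h_i\leq N^{-3}\}.
\end{align*}
Put $k=\min\{\lfloor NR\rfloor,|\cA|\}$, and let $\cB$ consist of the
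$|\cA|-k$ indices in $\cA$ with the smallest $\tilde h_i$. We use the
code $P(N,\cA,\cB)$, with message positions $\cM=\cA\setminus\cB$ and
frozen positions $\cF=\cA^c$. Its rate $k/N$ tends to $R$, by Lemma
\ref{lem:polar} and $R\leq C_M$.

The code corresponds to conditioning on $U_{\cF}=0$. Conditioning on
$U_{\cF}=f$ instead adds $fG_{\cF}$ to the codeword. A receiver undoes
this shift by applying its involution wherever $fG_{\cF}$ has a one,
which is a bijection of its outputs. So the conditional entropy of
$U_{\cM}$ is the same for every $f$, and
\begin{align*}
  \ent(S|Y^N)&=\ent(U_{\cM}|\bY,U_{\cF}),\\
  \ent(S|Z^N)&=\ent(U_{\cM}|\bZ,U_{\cF}).
\end{align*}

Bob chooses the most likely message. If its posterior probability is
$q$, then $1-q\leq-\log q$, which is at most the entropy of the
posterior. Averaging, and using (\ref{eq:chain}) with $\cJ=\cA$, we get
\begin{align*}
  P(\phi(Y^N)\neq S)\leq\ent(S|Y^N)\leq\ent(U_{\cA}|\bY,U_{\cF})\leq N^{-2}.
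\end{align*}

For Eve, expand $\ent(U|\bZ)$ in the order $\cF,\cM,\cB$. By
(\ref{eq:total}), and (\ref{eq:chain}) with $\cJ=\cB$, both applied to
$\tilde W$,
\begin{align}
\label{eq:eve}
  N(1-C_W)\leq (N-|\cA|)+\ent(S|Z^N)+\sum_{i\in\cB}\tilde h_i .
\end{align}
The set $\cB$ either lies in $\tilde\cA$ or contains it, so the last sum
is at most $\max\{0,|\cB|-|\tilde\cA|\}+N^{-2}$. Since $|\cB|=|\cA|-k$,
\begin{align*}
  \ent(S|Z^N)\geq\min\{|\cA|,\,k+|\tilde\cA|\}-NC_W-N^{-2}.
\end{align*}
Divide by $N$ and apply Lemma \ref{lem:polar} to $W$ and to $\tilde W$.
The lower limit is at least $\min\{C_M,R+C_W\}-C_W$, as claimed.
\end{IEEEproof}

Because the rate converges to $R$, every $R\leq C_M-C_W$ gives weak
secrecy, $I(S;Z^N)/N\to0$.

\section{Rate of Polarization}
\label{se:polar}
The Bhattacharyya parameter of a binary input channel $V$ is
$Z(V)=\sum_y\sqrt{V(y|0)V(y|1)}\in[0,1]$. We quote two elementary facts
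from \cite[Propositions 1 and 7]{Ari09}. First,
\begin{align}
\label{eq:IZ}
  1-\log(1+Z(V))\leq I(V)\leq\sqrt{1-Z(V)^2}.
\end{align}
Second, if $z=Z(W_N^{(i)})$ then
\begin{align}
\label{eq:step}
  Z(W_{2N}^{(2i)})=z^2,\qquad Z(W_{2N}^{(2i-1)})\leq 2z-z^2 .
\end{align}

\begin{IEEEproof}[Proof of Lemma \ref{lem:polar}]
Let $z_n=Z(W_N^{(i)})$ for a uniformly random index $i$, and for $t>0$
put $p_n(t)=P(z_n>2^{-t})$. By (\ref{eq:IZ}), $z_n\leq2^{-(3n+1)}$
implies $h_i\leq2z_n\leq N^{-3}$. It is therefore enough to show that
\begin{align}
\label{eq:goal}
  \limsup_{n\to\infty}p_n(3n+1)\leq1-I(W).
\end{align}

We first treat a fixed threshold $K>0$. The average of $(1-z^2)^2$ and
$(1-z)^4$ is $(1-z)^2+z^2(1-z)^2$, so (\ref{eq:step}) gives
\begin{align*}
  \E[(1-z_{n+1})^2]-\E[(1-z_n)^2]\geq\E[z_n^2(1-z_n)^2].
\end{align*}
The left sides telescope to at most $1$. Hence $z_n(1-z_n)\to0$ in mean
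square. For $z>2^{-K}$ we have $1-z^2\leq2^{K+1}z(1-z)$, so by
(\ref{eq:total}) and (\ref{eq:IZ}),
\begin{align*}
  I(W)&\leq\E\sqrt{1-z_n^2}\\
  &\leq1-p_n(K)+\E\sqrt{2^{K+1}z_n(1-z_n)} .
\end{align*}
The last term tends to zero by Jensen's inequality. Thus
\begin{align}
\label{eq:fixed}
  \limsup_{n\to\infty}p_n(K)\leq1-I(W).
\end{align}

We now let the threshold grow. By (\ref{eq:step}), one half of the new
parameters are $z^2$ and the other half are at most $2z$, so
\begin{align}
\label{eq:back}
  p_{n+1}(t)\leq\tfrac12\,p_n(t/2)+\tfrac12\,p_n(t+1).
\end{align}
We claim that for all $n\geq m$ and all $t>0$,
\begin{align}
\label{eq:affine}
  p_n(t)\leq p_m(K)+\frac{2+(3/4)^{n-m}(t-2)}{K}.
\end{align}
For $n=m$ this reads $p_m(t)\leq p_m(K)+t/K$, which holds by
monotonicity if $t\leq K$ and trivially if $t>K$. The right side of
(\ref{eq:affine}) is affine in $t$, and the average of $t/2$ and $t+1$
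is $2+\frac34(t-2)$. Hence (\ref{eq:back}) carries the claim from $n$ to
$n+1$.

Taking $t=3n+1$ in (\ref{eq:affine}) gives
\begin{align*}
  \limsup_{n\to\infty}p_n(3n+1)\leq p_m(K)+2/K .
\end{align*}
Let $m\to\infty$, using (\ref{eq:fixed}), and then let $K\to\infty$.
This proves (\ref{eq:goal}).
\end{IEEEproof}

We end with two remarks, which are not needed for Theorem
\ref{thm:main}. First, Bob may use successive cancellation decoding. On
a symmetric channel its error probability is at most
$\sum_{i\in\cA}Z(W_N^{(i)})$ for any frozen vector
\cite[Sec.~VI]{Ari09}. By (\ref{eq:IZ}) we have
$Z(W_N^{(i)})\leq\sqrt{2h_i}$, so this sum is at most $\sqrt{2/N}$.

Second, the same induction recovers the exponent of \cite{ArT09}. For
$0<s\leq1$ put $\rho=(1+2^{-s})/2$ and $c=1/(1-2^{-s})$. Since
$(t+1)^s\leq t^s+1$, the average of $(t/2)^s$ and $(t+1)^s$ is at most
$c+\rho(t^s-c)$. So the fraction in (\ref{eq:affine}) may be replaced by
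$(c+\rho^{n-m}(t^s-c))/K^s$. For $0<\beta<1/2$ and small $s$ we have
$\rho\,2^{\beta s}<1$, and we may take $t=N^\beta+1$. Thus Lemma
\ref{lem:polar} holds with the threshold $2^{-N^\beta}$, and Theorem
\ref{thm:main} with error probability at most $N2^{-N^\beta}$.

\end{document}
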